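# Quasiperiodic and Random Disorder Give Different Percolation Exponents for Interacting Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bose glass (BG) to superfluid (SF) transition of the two-dimensional Bose-Hubbard model is often located by solving the site-decoupled mean-field equations and asking when the SF sites percolate. Numerical work with this method found the exponent $\nu\approx4/3$ for both random and quasiperiodic (QP) disorder, suggesting a common universality class. We analyze the same method rigorously and find otherwise. For QP disorder of any strength, the threshold of an $L\times L$ box lies within $C/L$ of its limit for every phase of the potential, so $\nu\le1$. For weak QP disorder we determine the threshold and the exponents exactly: generically $\nu=1/2$ below the transition, and $\nu=1/2$ or $1$ above it, according to the sign of an explicit single-site coefficient. For weak random disorder we prove that the transition window is wider than $L^{-1+\tau}$ with $\tau>0$. The two kinds of disorder therefore lie in different classes.

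## I. Introduction

Random and quasiperiodic potentials can both localize a quantum particle [1,2], but their spatial statistics are very different. A random potential contains arbitrarily large atypical regions. A QP potential repeats each of its patterns, to good accuracy, within a controlled distance. It is natural to ask whether this difference affects critical behaviour in an interacting system.

Bosons in optical lattices provide a setting for this question. Besides the Mott insulator (MI) and the SF, the disordered Bose-Hubbard model has a BG phase [3], which has been studied in bichromatic and quasicrystalline lattices [4]. A common way to map these phases is to solve the inhomogeneous mean-field equations, label each site as SF or MI, and identify the BG–SF boundary with percolation of the SF sites [5,6]. For the two-dimensional Aubry-André potential, this method reveals mixed phases supported by weakly modulated lines [7,8].

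Nabi, Roy and Basu [9] compared the two kinds of disorder by finite-size scaling. They reported $\nu=1.33\pm0.03$ for both BG–SF transitions, matching the value $4/3$ of ordinary percolation [10], and concluded that the two share a universality class. They also reported $\nu=0.67\pm0.05$ for a transition involving the QP mixed (QM) phase.

Work on other models points in a different direction. Sommers, Gullans and Huse [11] found numerically that two QP bond percolation models have $\nu$ well below $4/3$. Agrawal, Gopalakrishnan and Vasseur [12] argued for $\nu=1$ in a QP Potts model, using the fact that patterns recur to accuracy $\delta$ at distance $1/\delta$. The closest rigorous work is Maltsev's [13], which uses symmetry and recurrence to bound closed level lines of explicit QP functions in the continuum. These results do not cover lattice percolation of a self-consistent order parameter.

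Here we settle the comparison within the scheme of Ref. [9]. Theorem 1 gives $\nu\le1$ at every QP disorder strength. Theorem 2 gives exact exponents at weak QP disorder and shows that the bound is attained. Theorem 3 gives $\nu>1$ at weak random disorder. Section II describes the model, Section III contains the results and proofs, and Section IV concludes.

## II. Model and approach

We take $U=1$ and consider

$$H=-t\sum_{\langle ij\rangle}(\hat a_i^\dagger \hat a_j+{\rm h.c.})-\sum_i v_i\hat n_i+\frac12\sum_i\hat n_i(\hat n_i-1)$$

on $\mathbb Z^2$. Random disorder means $v_i=\mu+\Delta w_i$, with $w_i$ independent and uniform on $[-1,1]$. QP disorder means

$$v_{(n,m)}=\mu+2\lambda\cos(\theta_1+n\omega)\cos(\theta_2+m\omega),\qquad \omega=2\pi\beta,\quad \beta=1/\sqrt2 .$$

The potential of Ref. [9] is the case $\theta=(\alpha,0)$.

Let $f(h,v)=\langle\hat a\rangle$ in the ground state of $\frac12\hat n(\hat n-1)-v\hat n-h(\hat a+\hat a^\dagger)$ for $h>0$, and put $f(0,v)=0$. With $\eta=4t$, the mean-field equations are

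$$\psi_i=f\big(\eta(\mathcal A\psi)_i,\,v_i\big),\qquad (\mathcal A\psi)_i=\frac14\sum_{j\sim i}\psi_j. \tag{1}$$

A nonnegative solution is either zero or positive everywhere. We use the bounded positive solution when there is one, and $\psi=0$ otherwise.

We need three properties of $f$.

* **(F1)** For $h>0$, $f$ is positive and analytic, and $f_h>0$. This follows from the Perron–Frobenius theorem and second-order perturbation theory.
* **(F2)** $\partial_h(f/h)<0$ for all $h>0$ and all $v$. This is Lemma 11 of Farhat, Lemm, Périce and Petrat [14].
* **(F3)** Locally uniformly in $v$, $f\le C(1+h)^{1/3}$ and $f\to\infty$ as $h\to\infty$. As $h\downarrow0$, $f\to\sqrt{k+1}/2$ if $v=k\in\mathbb N_0$, and $f\to0$ otherwise.

The large-$h$ statements follow from $f\le\langle\hat n\rangle^{1/2}$ and comparison of the ground-state energy with the vacuum and with coherent states. The small-$h$ limits are first-order perturbation theory. By (F3), large constants are supersolutions of (1), and all bounded solutions obey a common bound $\psi_i\le B_0$ when $\eta$ is bounded.

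Write $\|\cdot\|$ for the distance to $2\pi\mathbb Z$. We also need two arithmetic facts.

* **(D1)** Any $N$ consecutive multiples of $\omega$, or of $2\omega$, come within $5\pi/N$ of every point of the circle.
* **(D2)** $\|n\omega\|\ge c/|n|$ for $n\ne0$.

Fact (D2) holds for every quadratic irrational. For (D1), choose consecutive convergent denominators $q\le N<q'\le3q$ of $\beta$ or $2\beta$. In units of $2\pi$, the first $q$ multiples lie within $1/q'$ of the $q$ distinct multiples of $1/q$. The covering radius is thus at most $1/(2q)+1/q'\le5/(2N)$.

## III. Results

### A. SF order parameter

We first show that the solution inherits the regularity and symmetry of the QP potential. Call a function $G(x,y)$ on the torus *admissible* if it is even in each variable, symmetric under $x\leftrightarrow y$, and Lipschitz in each variable with some constant $K$.

**Proposition 1.** *For QP disorder there is $\eta_0\ge0$, independent of $\theta$, such that (1) has a bounded positive solution exactly when $\eta>\eta_0$. This solution is unique and equals $\psi_i=\Psi(\theta+\omega i;\eta)$ with $\Psi$ admissible. On compact subintervals of $(\eta_0,\infty)$, the constant $K$ is uniform and*

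$$c(\eta'-\eta)\le\Psi(\cdot;\eta')-\Psi(\cdot;\eta)\le C(\eta'-\eta)\qquad(\eta'>\eta). \tag{2}$$

*If $\eta_0>0$, then $\max\Psi\to0$ as $\eta\downarrow\eta_0$.*

*Proof.* We use the standard method for sublinear positive maps [15].

*A local subsolution.* Suppose $\psi$ is a bounded positive solution at some $(\theta,\eta)$. Put $h_i=\eta(\mathcal A\psi)_i$, $\kappa_i=f(h_i,v_i)/h_i$ and $\kappa_i'=f(h_i/2,v_i)/(h_i/2)$. By (F2), $\kappa_i'>\kappa_i$. For finitely supported $\phi$, Eq. (1) gives

$$\eta\langle\phi\psi,\mathcal A\phi\psi\rangle-\sum_i\frac{\phi_i^2\psi_i^2}{\kappa_i'}=\sum_i\phi_i^2\psi_i^2\Big(\frac1{\kappa_i}-\frac1{\kappa_i'}\Big)-\frac\eta4\sum_{\langle ij\rangle}\psi_i\psi_j(\phi_i-\phi_j)^2 .$$

In two dimensions a logarithmic cutoff with $\phi_0=1$ makes the last sum arbitrarily small, so the right side can be made positive. Hence the matrix $\eta\kappa'\mathcal A$, restricted to some box $\Lambda$, has Perron eigenvalue greater than one.

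Scale its positive eigenvector $\underline\psi$, extended by zero, so that $\eta(\mathcal A\underline\psi)_i\le h_i/2$ on $\Lambda$. By (F2),

$$\underline\psi_i<f\big(\eta(\mathcal A\underline\psi)_i,v_i\big),\qquad i\in\Lambda. \tag{3}$$

This strict inequality survives small changes of $\theta$ and $\eta$, and any increase of $\eta$. By (F2), it also holds for $r\underline\psi$ with $0<r\le1$.

*Existence and a lower bound.* By (D1), for every phase, each site is within a bounded distance of a translate of $\Lambda$ on which (3) holds. Iterating (1) upward from such a translate gives a bounded positive solution. The admissible values of $\eta$ therefore form an open half-line independent of $\theta$. It is nonempty, because constants are subsolutions for large $\eta$.

Every positive solution dominates each such translate. Indeed, if $r\le1$ is maximal with $r\underline\psi\le\psi$, then (3) gives $r\underline\psi<\psi$ on $\Lambda$, which forces $r=1$. The inequality $\psi_j\ge f(\eta\psi_i/4,v_j)$ for $j\sim i$ then gives $\inf\psi\ge c>0$. This bound is uniform in $\theta$ and locally uniform in $\eta$.

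*Uniqueness and regularity.* All fields $h_i$ now lie in a compact subset of $(0,\infty)$. There $0<q_0\le\partial\ln f/\partial\ln h\le q<1$. For two positive solutions, $D=\sup_i|\ln(\psi_i/\psi_i')|$ therefore satisfies

$$D\le q\big(D+|\ln(\eta/\eta')|\big)+C\sup_i|v_i-v_i'|. \tag{4}$$

This proves uniqueness and the Lipschitz bounds. Define $\Psi(\theta;\eta)=\psi_0$. Uniqueness transfers the translation covariance and the symmetries of $v$ to $\Psi$.

For $\eta'>\eta$, the solution $\psi$ is a subsolution at $\eta'$, so $\psi'\ge\psi$. One application of (1) gives $\psi'\ge(\eta'/\eta)^{q_0}\psi$, which completes (2).

Finally, suppose $\eta_0>0$ and $\max\Psi$ does not tend to zero. A subsequence of the solutions, centred at their maxima, then converges pointwise. The neighbour inequality above keeps the limit positive, so it solves (1) at $\eta_0$. This is a contradiction. ∎

### B. Indicators of the phases

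Fix a tolerance $\gamma>0$. A site is SF if $\psi_i>\gamma$ and MI otherwise. Indicators that also involve the density are treated after Theorem 1.

SF clusters are connected through nearest neighbours. MI clusters are $*$-connected, meaning that diagonal steps are also allowed. In any rectangle, a nearest-neighbour left–right crossing meets every $*$-connected top–bottom crossing. Moreover, either the SF sites contain a crossing of the first kind or the MI sites contain one of the second kind.

For a field $G_i$, define the *spanning level* of the box $\{0,\dots,L\}^2$ by

$$g_L=\max_P\min_{i\in P}G_i=\min_{P'}\max_{i\in P'}G_i, \tag{5}$$

where $P$ and $P'$ range over the two kinds of crossing. For $G=\psi$, the box is spanned exactly when $g_L>\gamma$. Let $\eta_L$ be the infimum of the values of $\eta$ for which this happens.

Below the percolation threshold, let $\xi$ be the supremum of the diameters of the SF clusters. Above it, let $\xi$ be the supremum of the diameters of the MI clusters. Diameters are taken in the maximum norm. A finite SF cluster is surrounded by an MI circuit, so $\xi$ bounds the finite SF clusters on both sides. In particular, their mean size obeys $M_{cs}\le(\xi+1)^2$.

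### C. Percolation and cluster size

The main idea is that an arbitrarily long stretch of the QP lattice can be folded into any interval of length $L$, while changing the field by only $O(1/L)$.

**Lemma 2 (folding).** *For any angles $x,x'$ and any $L\ge1$, there are a map $\varphi:\mathbb N_0\to\{0,\dots,L\}$ and signs $\sigma_n$ such that*

$$|\varphi(n+1)-\varphi(n)|=1,\qquad\big\|\sigma_n(x+n\omega)-x'-\varphi(n)\omega\big\|\le10\pi/L .$$

*Proof.* Split $\{0,\dots,L\}$ into two halves, each with at least $L/2$ elements. Let $e$ denote the expression inside the norm. Start with $\sigma=+1$, and use (D1) to choose $\varphi(0)$ in the left half with $\|e\|\le10\pi/L$.

A step $\varphi\to\varphi+\sigma$, $n\to n+1$ leaves $e$ unchanged. Reversing $\sigma$ at position $j$ replaces $e$ by $-e-2x'-2j\omega$. By (D1) for $2\omega$, the opposite half contains a $j$ at which this new error has norm at most $10\pi/L$. Walk to that $j$, reverse, and repeat. Each turning point is chosen using the current error, so errors do not accumulate. ∎

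**Proposition 3.** *Let $G$ be admissible and $G_i=G(\theta+\omega i)$. There is a number $g_c$, independent of $\theta$, with the following property. Every nearest-neighbour path $P$ and every $*$-path $P'$ of diameter at least $L$ satisfy*

$$\min_PG\le g_c+\frac{10\pi K}L,\qquad\max_{P'}G\ge g_c-\frac{10\pi K}L. \tag{6}$$

*In particular, $|g_L-g_c|\le10\pi K/L$.*

*Proof.* Take $P$ of diameter at least $L$ at phase $\theta$, and $P'$ of diameter at least $L'$ at phase $\theta'$. We may transpose, translate and trim each path separately, adjusting its phase. So assume that $P$ joins column $0$ to column $L$, staying between them and in rows $m\ge0$. Assume likewise that $P'$ joins row $0$ to row $L'$, staying between them and in columns $n\ge0$.

Fold the columns of $P'$ into $\{0,\dots,L\}$ by Lemma 2, with $(x,x')=(\theta_1',\theta_1)$. Fold the rows of $P$ into $\{0,\dots,L'\}$, with $(x,x')=(\theta_2,\theta_2')$. The images are a nearest-neighbour left–right crossing and a $*$-connected top–bottom crossing of the same rectangle, so they share a site.

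The two original sites have first angles that agree, up to sign, within $10\pi/L$. Their second angles agree, up to sign, within $10\pi/L'$. Since $G$ is even in each variable,

$$\min_PG\le\max_{P'}G+10\pi K\,(1/L+1/L'). \tag{7}$$

Let $g_L^+$ be the supremum of $\min_PG$ over all phases and all paths of diameter at least $L$. Let $g_L^-$ be the corresponding infimum of $\max_{P'}G$. The first sequence is nonincreasing and the second is nondecreasing. By (5), $g_L^-\le g_L\le g_L^+$. By (7), the two sequences have a common limit $g_c$. Letting one of $L,L'$ tend to infinity in (7) gives (6). ∎

Let $g_c(\eta)$ be the critical level of $\Psi(\cdot;\eta)$, and set $\eta_c=\inf\{\eta>\eta_0:g_c(\eta)>\gamma\}$.

**Theorem 1.** *For any $\lambda$, $\mu$ and $\gamma>0$, the threshold $\eta_c$ is finite, and it is positive if $\mu\notin\mathbb N_0$. An infinite SF cluster exists for $\eta>\eta_c$ and does not exist for $\eta<\eta_c$. If $\eta_c>0$, then for every phase $\theta$, all $\eta\ne\eta_c$ near $\eta_c$, and all large $L$,*

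$$\xi\le\frac C{|\eta-\eta_c|},\qquad M_{cs}\le\frac C{|\eta-\eta_c|^2},\qquad|\eta_L-\eta_c|\le\frac CL. \tag{8}$$

*Proof.* Finiteness holds because any constant is a subsolution for large $\eta$. Applying (6) to an infinite row with second angle $\pi/2$ gives

$$\min_x\Psi(x,\pi/2)\le g_c\le\max_x\Psi(x,\pi/2). \tag{9}$$

On this row $v=\mu$, so $g_c\le f(\eta B_0,\mu)$. For $\mu\notin\mathbb N_0$ this tends to zero with $\eta$, so $\eta_c>0$. Whenever $\eta_c>0$, the last statement of Proposition 1 gives $\eta_c>\eta_0$.

The function $g_c(\eta)$ inherits the bounds (2). Hence $g_c(\eta_c)=\gamma$ and $|g_c(\eta)-\gamma|\ge c|\eta-\eta_c|$ near $\eta_c$. By (6), SF paths below threshold and MI paths above threshold have diameter at most $10\pi K/|g_c(\eta)-\gamma|$. This gives the first two bounds in (8). The third follows from $|g_L-g_c|\le10\pi K/L$.

Above threshold, all large boxes are spanned while finite SF clusters have bounded diameter. An infinite cluster therefore exists. ∎

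Ordinary percolation has $\xi\sim|p-p_c|^{-4/3}$ and $M_{cs}\sim|p-p_c|^{-43/18}$ [10]. Both laws violate (8). Furthermore, the spanning probability is exactly $0$ for $\eta<\eta_c-C/L$ and exactly $1$ for $\eta>\eta_c+C/L$. The QP value $\nu=1.33$ of Ref. [9] thus cannot be asymptotic. The narrow window is consistent with the observation there that the curves for $L\ge99$ show no visible size dependence.

The conclusion survives the other choices made in numerical work.

*Density indicators.* The density $\rho_i$ is analytic in $(h_i,v_i)$. Hence $G={\rm dist}(\rho,\mathbb Z)$ and $G=\min\{\Psi/\gamma,\ {\rm dist}(\rho,\mathbb Z)/\gamma'\}$ are admissible and locally Lipschitz in $\eta$. Their critical level $g_c(\eta)$ is locally Lipschitz, though it need not be monotone.

A Lipschitz function maps the set where its derivative vanishes or fails to exist onto a null set. So for almost every cutoff $g$, every solution $\eta_c>\eta_0$ of $g_c(\eta_c)=g$ has $g_c'(\eta_c)\ne0$. Proposition 3 then gives (8) near each such transition.

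*Periodic approximants.* Suppose $|\beta-M/L|\le C/L^2$. The periodic field $\Psi(\theta+2\pi Mi/L)$ solves the equations on the $L\times L$ torus with relative error $O(L^{-2})$. Since $q<1$, its multiples by $e^{\mp C'/L^2}$ are a subsolution and a supersolution. They enclose the positive torus solution, which is unique by (4). Within one period this solution differs from $\Psi(\theta+\omega i)$ by $O(1/L)$, so $|\eta_L-\eta_c|\le C/L$ still holds.

### D. Finite-size scaling and critical exponents

We now turn to weak disorder. Fix $\mu$ and $\gamma>f(0^+,\mu)$. Define $h_*$ by $f(h_*,\mu)=\gamma$, and put $\eta_*=h_*/\gamma$. This is the hopping at which the clean order parameter $\psi^{\rm cl}(\eta)$ equals $\gamma$. With derivatives evaluated at $(h_*,\mu)$, set

$$p=\eta_*f_h\in(0,1),\qquad A_1=\frac{f_v}{1-p\cos\omega},\qquad b=\eta_*A_1\cos\omega,$$

$$S=\tfrac12f_{vv}+bf_{hv}+\tfrac12b^2f_{hh}.$$

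We write $\asymp$ when a ratio stays between two positive constants.

**Theorem 2.** *Suppose $f_v\ne0$ and $S\ne0$. Let $\nu=1/2$ if $S>0$ and $\nu=1$ if $S<0$. For all sufficiently small $\lambda>0$, the threshold is determined by $\min_x\Psi(x,\pi/2;\eta_c)=\gamma$. For every phase, as $\eta\to\eta_c$,*

$$\xi\asymp(\eta_c-\eta)^{-1/2}\quad(\eta<\eta_c),\qquad\xi\asymp(\eta-\eta_c)^{-\nu}\quad(\eta>\eta_c).$$

*For $\theta=(\alpha,0)$ and every $\alpha$, we have $\eta_L-\eta_c\asymp L^{-1/\nu}$.*

Both cases occur on open sets of parameters.

* For $k-1<\mu<k$ with $k\ge1$ and small $\gamma$, we have $f=\kappa(v)h+O(h^3)$, where $\kappa=\frac{k+1}{k-v}+\frac k{v-k+1}$. Then
$$S=h_*\Big[\frac{\kappa''}2+\frac{\kappa'^2}\kappa\,\frac{\cos\omega}{1-\cos\omega}\Big]+O(h_*^3).$$
This is positive, because $\kappa\kappa''\ge2\kappa'^2$ by the Cauchy–Schwarz inequality. Also $f_v\ne0$ away from the tip of the lobe.
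* Degenerate perturbation theory gives $f(h,k+hy)\to(k+1)/\sqrt{4(k+1)+y^2}$ as $h\downarrow0$, together with its $y$-derivatives. So for small $h_*$, the function $f(h_*,\cdot)$ has a nondegenerate maximum, where $S=f_{vv}/2<0$. Just beside it, $S<0$ and $f_v\ne0$.

*Proof of Theorem 2.* Fix $\eta$ in a small neighbourhood of $\eta_*$. Write $G=\Psi(\cdot;\eta)$, $s=2\lambda$, $X=\cos x$ and $Y=\cos y$. We vary the level $g$, calling a site SF if $G>g$. All constants are uniform in $\eta$. The constants $c,C$ are independent of $s$ and of the parameter $\varepsilon$ introduced below, while $c',C'$ may depend on both.

*Step 1: expansion.* Consider the Banach algebra of Fourier series with $\sum_k|c_k|e^{|k|}<\infty$. The operator $\mathcal A$ acts on it as a multiplier of modulus at most one. The implicit function theorem therefore gives

$$G=\psi^{\rm cl}+sA_1XY+s^2\Psi_2+O(s^3),\qquad(1-p\mathcal A)\Psi_2=SX^2Y^2 .$$

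Here the coefficients are evaluated at $\eta$, so they are close to their values at $\eta_*$.

The multipliers of $\cos2x$ and $\cos2x\cos2y$ are $\cos^2\omega$ and $\cos2\omega$. Thus, on the line $Y=0$,

$$\Psi_2={\rm const}+\frac S2\Big[\frac1{1-p\cos^2\omega}-\frac1{1-p\cos2\omega}\Big]X^2,$$

and the bracket is positive.

Being even, $G$ is a function of $(X,Y)$, and the norm controls its derivatives in these variables. By uniqueness it is invariant under $(X,Y)\to(-X,-Y)$. Its part odd in $Y$ is therefore divisible by $XY$, and its remaining part is even in both variables. With $g_*=\min_xG(x,\pi/2)$, we obtain

$$G-g_*=sA\,XY+s^2B\,Y^2+s^2W(X). \tag{10}$$

Here $A=A_1+O(s)$ and $|B|\le C$. The last term satisfies $W\asymp X^2$ if $S>0$, and $W\asymp1-X^2$ if $S<0$. After shifting $x$ by $\pi$ if necessary, we may assume $A>0$. Minimizing (10) over $X$ gives

$$G\ge g_*-C|Y|^{1/\nu}. \tag{11}$$

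Every statement about rows also holds for columns.

*Step 2: walls and doors.* Call $|Y|$ the *strength* of a row, and $|X|$ that of a column. By (D1) and (D2), for small $\delta$, successive rows of strength at most $\delta$ are between $c/\delta$ and $C/\delta$ apart.

Fix a small $\varepsilon<0.1$, and call the rows and columns of strength at most $\varepsilon$ *walls*. A site is *negative* if it is on no wall and $XY<0$. For small $s$, Eq. (10) gives $G\le g_*-c'$ at all negative sites.

Consider a wall row of strength $\delta$. For $0<u\le u_0=0.1$, define an arc of $x$-values as follows.

* If $S>0$, take the points at distance between $u/2$ and $u$ from $\pi/2$, on the side where $XY\le0$.
* If $S<0$, take the points within $u/2$ of $0$ or of $\pi$, choosing the centre at which $XY\le0$.

The sites of the wall with $x$ in this arc are its *doors*. By (D1), successive doors are at most $C/u$ apart. By (10), each door satisfies

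$$G-g_*\le-c\,s\,\delta\,u^{1/\nu-1}+Cs^2(\delta^2+u^2). \tag{12}$$

We have $\cos\omega\approx-0.27$ and $|\sin\omega|\approx0.96$. So the rows next to a wall are not walls. Also, the column of a door and its two neighbours include two non-wall columns with opposite signs of $X$. Each door is therefore $*$-adjacent to a negative site on both sides of its wall.

For $\delta>0$, choose $u=\min(u_0,c_0\delta/s)$ with $c_0$ small. For small $s$, the first term of (12) dominates. The doors then satisfy

$$G\le g_*-c'\delta^{1/\nu},\qquad\text{spacing}\le C(1+s/\delta). \tag{13}$$

*Step 3: joining rooms.* Put $\delta_k=2^{-k}\varepsilon$. A *$k$-room* is one of the rectangles that remain after removing all rows and columns of strength at most $\delta_k$. Its sides have length of order $1/\delta_k$.

We claim that if $g\ge g_*-c'\delta_k^{1/\nu}$, then all negative sites of a $k$-room are joined by MI $*$-paths inside that room.

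For $k=0$, the negative sites form one colour of a checkerboard of rectangular blocks. For small $\varepsilon$ there are at least two blocks in each direction, so this set is $*$-connected.

A $(k+1)$-room is divided into a grid of $k$-rooms by walls of strength in $(\delta_k/2,\delta_k]$. Choose first $\varepsilon$ and then $s$ small. By (13), the door spacing on these walls is then less than a quarter of the side of a $k$-room, for every $k$. Adjacent $k$-rooms thus share an MI door away from their corners, and the claim follows by induction.

*Step 4: levels below $g_*$.* Step 3 gives arbitrarily long MI paths at level $g_*$, so $g_c\le g_*$. Together with (9), this gives $g_c=g_*$.

At level $g=g_*-\zeta$, with $\zeta>0$ small, Step 3 gives MI clusters of diameter at least $c'\zeta^{-\nu}$. By (11), all rows and columns of strength at most $c\zeta^\nu$ are entirely SF. They confine the MI clusters to diameter $C\zeta^{-\nu}$.

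*Step 5: levels above $g_*$.* Let $g=g_*+\zeta$. Use doors with $u=\sqrt\zeta$, and choose $\delta_k\asymp\sqrt\zeta$ small enough that the sides of the $k$-rooms exceed four door spacings. By (12), for small $s$, all doors on walls of strength at most $\delta_k$ are MI. The eight $k$-rooms around any $k$-room then contain an MI circuit enclosing that room and its walls. SF clusters therefore have diameter at most $C\zeta^{-1/2}$.

Conversely, take a row of strength at most $\zeta$. By (10), its sites are SF unless $x$ is within $C'\sqrt\zeta$ of a zero of $W$. These zeros differ by multiples of $\pi$, so (D2) separates the exceptional sites by at least $c'\zeta^{-1/2}$. This gives SF segments of that length.

*Step 6: finite boxes.* The box contains a row of strength at most $C/L$, so (11) gives $g_L\ge g_*-CL^{-1/\nu}$.

For the opposite bound, choose $\delta_k\asymp1/L$ so that two columns of strength at most $\delta_k$ pass through the box. Between two successive such columns lies a stack of $k$-rooms of width at least $cL$.

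Now let $\theta_2=0$. Applying (D2) to $4m\omega$ shows that each row $0\le m\le L+1$ has strength at least $c/L$. By (13), the walls among these rows have door spacing at most $C(1+sL)$. For small $s$ and large $L$, this is less than a quarter of the width of the stack.

Row $0$ is not a wall, and neither is at least one of the rows $L$ and $L+1$. Step 3 and the doors therefore give an MI $*$-path across the box from bottom to top, at level $g_*-c'L^{-1/\nu}$. Hence $g_*-g_L\asymp L^{-1/\nu}$.

Finally, $g_c(\eta)=\psi^{\rm cl}(\eta)+O(s^2)$, so $\eta_c$ lies in the chosen neighbourhood of $\eta_*$. Equation (2) converts differences of level into differences of $\eta$, which proves the theorem. ∎

For random disorder, the bound of Chayes, Chayes, Fisher and Spencer [16] suggests $\nu\ge1$. That would not separate the two cases, so we need a strict inequality. We obtain it with the relative entropy method of Dewan and Muirhead [17].

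**Theorem 3.** *There is an absolute constant $\tau>0$ such that, if $f_v\ne0$ and $\Delta>0$ is sufficiently small, then*

$$\sup_\eta\ \mathbb P\big(|\eta_L-\eta|\le L^{-1+\tau}\big)\longrightarrow0\qquad(L\to\infty).$$

*Any finite-size scaling law for random disorder therefore has $\nu\ge1/(1-\tau)>1$.*

*Proof.* We may assume $f_v>0$, after replacing $w_i$ by $-w_i$ if necessary.

*Step 1: local approximation.* Let $T$ be the map on the right side of (1). Take a small interval $I$ around $\eta_*$, and then take $\Delta$ small. For $\eta\in I$, the map $T$ is a contraction of a small sup-norm ball around the constant $\gamma$. On this ball, $\partial T_i/\partial\psi_j\ge c$ for $j\sim i$, and $\partial T_i/\partial w_i\ge c\Delta$.

The fixed point is the only bounded positive solution. Indeed, $\eta f(h_*/2,v_i)/(h_*/2)>1$ uniformly, so a small multiple of the principal eigenvector of $\mathcal A$ on any large box satisfies (3). The proof of Proposition 1 then applies.

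The solution is increasing and Lipschitz in $\eta$. It is within $C\Delta$ of $\psi^{\rm cl}(\eta)$, so $\eta_L\in I$.

Put $G=T^r(\gamma)$ with $r=\lceil C\ln L\rceil$, so that $\sup_i|G_i-\psi_i|\le L^{-2}$. The value $G_i$ depends only on the $w_j$ within distance $r$ of $i$, and is nondecreasing in each of them. Fix any level $g$, and call $i$ open if $G_i>g$.

*Step 2: arms are unlikely.* We use the theorem of Köhler-Schindler and Tassion [18]. It concerns positively associated bond percolation on $\mathbb Z^2$ that is invariant under the lattice symmetries. For each aspect ratio, it bounds the probability of crossing a rectangle the long way from below by a universal increasing homeomorphism of the probability of crossing it the short way.

Declare a bond open when both its ends are open. By Harris's inequality, this model and its dual satisfy the hypotheses. At each scale, one of the two crosses a square with probability at least $1/2$. The theorem and Harris's inequality then give an open or a dual circuit in an annulus of that scale, with probability bounded below by an absolute constant.

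Either kind of circuit prevents an open path and a closed $*$-path from both crossing the annulus. Annuli separated by more than $2r$ are independent. So the probability that both paths run from distance $r+2$ to distance $R$ of a given site is at most $C(r/R)^{\tau_0}$. Here $\tau_0\in(0,1)$ is absolute.

*Step 3: exploration.* Make the left boundary of the box open and the top boundary closed. Follow the interface between them until it reaches the right or bottom side. This decides whether $g_L>g$.

Each examined site lies within distance two of an open path and of a closed $*$-path, both reaching the boundary. By Step 2, the number $N$ of variables $w_j$ that are read satisfies

$$\mathbb E N\le CrL+Cr^{\tau_0}L^{2-\tau_0}=L^{2-\tau_0+o(1)}.$$

*Step 4: changing the disorder.* For small $\delta$, let $w_j'=w_j+\delta(1-w_j^2)$. Its law on $[-1,1]$ has density $1+O(\delta)$ relative to the uniform law. The relative entropy per variable is thus at most $C\delta^2$.

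By the chain rule, the relative entropy between the two laws of the exploration record is at most $C\delta^2\,\mathbb EN$. Pinsker's inequality gives

$$\mathbb P\big(g_L(w')>g\big)-\mathbb P\big(g_L(w)>g\big)\le C\delta\sqrt{\mathbb EN}. \tag{14}$$

Let $\ell=\lceil3\sqrt{\ln L}\rceil$. With probability $1-o(1)$, every site $i$ of the box is within $\ell$ lattice steps of a site $j$ with $|w_j|\le1/2$. The derivative bounds of Step 1, applied along a shortest path from $j$ to $i$, give

$$G_i(w')-G_i(w)\ge c^{\ell+1}\Delta\delta=\delta L^{-o(1)}.$$

On this event $g_L$ increases by at least the same amount.

Choose $\delta=L^{-1+\tau_0/3}$, so that the right side of (14) tends to zero. Then, uniformly in $g$ and $\eta\in I$,

$$\mathbb P\big(g-\delta L^{-o(1)}<g_L\le g\big)\to0 .$$

The approximation error $L^{-2}$ is negligible on this scale. Since the spanning level of $\psi$ is Lipschitz in $\eta$ and equals $\gamma$ at $\eta_L$, the theorem follows with $\tau=\tau_0/4$. ∎

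### E. Phase diagram

Equation (9) also constrains the QP phase diagram at every disorder strength. On the row with second angle $\pi/2$ we have $v=\mu$. The field equal to $\psi^{\rm cl}(\eta/2)$ on this row and zero elsewhere is therefore a subsolution of (1). It follows that

$$g_c(\eta)\ge\psi^{\rm cl}(\eta/2).$$

QP disorder can thus never raise $\eta_c$ above twice its clean value.

At $\mu=k\in\mathbb N_0$, the right side is at least $\sqrt{k+1}/2$ for every $\eta>0$. For any smaller tolerance, the SF sites percolate at every nonzero hopping. Their fraction nevertheless tends to zero as $\eta\to0$ when $\lambda>0$, because $\Psi\le f(\eta B_0,v)\to0$ almost everywhere on the torus. This establishes the QM phase seen numerically in Refs. [8,9].

Table I collects the exponents. The last column refers to the finite-size threshold $\eta_L$.

**Table I.** Exponents at the percolation threshold.

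| Disorder | $\xi$ below $\eta_c$ | $\xi$ above $\eta_c$ | Finite-size $\nu$ |
|---|---|---|---|
| QP, any strength | $\le1$ | $\le1$ | $\le1$ |
| QP, weak, $S>0$ | $1/2$ | $1/2$ | $1/2$ |
| QP, weak, $S<0$ | $1/2$ | $1$ | $1$ |
| Random, weak | – | – | $>1$ |

## IV. Conclusion

Within the mean-field percolation description of the Bose-Hubbard model, the QP transition is not in the class of ordinary percolation at any disorder strength. Recurrence and reflection symmetry force $\nu\le1$. At weak disorder the comparison is rigorous on both sides: for the same $\mu$ and $\gamma$, QP disorder generically gives the finite-size exponent $1/2$ or $1$, while random disorder gives an exponent strictly greater than one. The QP transitions do not even form a single class, since their exponents depend on the sign of $S$.

These results concern the scheme used in Refs. [5,6,8,9], and do not determine the exponents of the full quantum transition. Theorems 2 and 3 require weak disorder, and we have not proved that the random exponent equals $4/3$. At $\lambda/U=0.55$, Theorem 1 excludes the reported value $1.33$ and is compatible with the reported value $0.67$. The exact exponents at that strength remain open.
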